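\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cee}{\mathbb{C}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\E}[1]{\textup{(E$_{#1}$)}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Equilibrium problem for the eigenvalues of periodic band matrices and of sparse block Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux attached a vector equilibrium problem to every banded block Toeplitz matrix. He proved that it governs the eigenvalues when the matrix is Hessenberg or when the limiting curve does not separate the plane, and he asked for other classes. We treat two such classes.

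For band matrices with $p$ subdiagonals, $q$ superdiagonals, period $r$ and non-zero outer diagonals, we prove the result for all values of the entries, and also for the generalized eigenvalues, if $pq$ is coprime to $r$, or if $p$ and $q$ are coprime and large compared with $r$. The condition $\gcd(p,q,r)=1$ is necessary, but for no $r\geq2$ is it sufficient. For prime $r$ this determines the residue classes of $(p,q)$ in which the result always holds.

For generic symbols with a prescribed zero pattern we obtain a complete answer: the result holds if and only if exactly one strongly connected component of the pattern contains a cycle of non-zero weight.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $r\geq1$, and consider a symbol and its block Toeplitz matrices,
\[
A(z)=\sum_{k=-\alpha}^{\beta}A_kz^k,\qquad A_k\in\cee^{r\times r},\qquad T_n(A)=(A_{i-j})_{i,j=1}^n,
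\]
where $A_k=0$ for all other $k$. Put
\begin{equation}\label{P0}
P_{0,n}(\lam)=\det(T_n(A)-\lam I_{rn}),\qquad \mu_{0,n}=\frac1n\sum_{P_{0,n}(\lam)=0}\delta_\lam ,
\end{equation}
counting zeros with multiplicity. We ask when $\mu_{0,n}$ converges to the measure predicted by potential theory.

We first recall the setting of Delvaux \cite{D}. Write
\[
f(z,\lam)=\det(A(z)-\lam I_r)=\sum_{j=-q}^{p}f_j(\lam)z^j,\qquad f_{-q}f_p\not\equiv0,\qquad N=p+q,
\]
and assume $p,q\geq1$. Let $\Lambda$ be the zero set of $f_{-q}f_p$. Order the roots of $z^qf(z,\lam)$ so that $|z_1(\lam)|\leq\dots\leq|z_N(\lam)|$, with the missing roots placed at $\infty$ if the degree drops or the polynomial vanishes. Define
\[
\Gamma_k=\{\lam\in\cee: |z_{q+k}(\lam)|=|z_{q+k+1}(\lam)|\},\qquad
W_k(\lam)=\frac{(-1)^{q+kr}f_{-q}(\lam)}{z_1(\lam)\cdots z_{q+k}(\lam)} ,
\]
the former for $-q<k<p$ and the latter for $-q\leq k\leq p$.

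Delvaux constructs measures $\mu_k$ on $\Gamma_k$, $-q<k<p$. He shows \cite[Theorems 2.13 and 2.15]{D} that they form the unique minimizer, under prescribed supports and masses, of the functional
\[
\sum_k I(\sigma_k)-\sum_k I(\sigma_k,\sigma_{k+1})+(\text{attracting point sources at }\Lambda),
\]
where $I$ denotes logarithmic energy. Let $\nu_k$ be the sum of $\mu_k$ and the explicit point masses $m_k^{(l)}\delta_{\lam_l}$, $\lam_l\in\Lambda$, of \cite[Definition 2.5]{D}. We need only the following facts \cite[Lemma 5.1, Propositions 5.9 and 5.10]{D}. If $j\mapsto m_j$ is the least concave majorant of $j\mapsto\deg f_j$, then
\begin{equation}\label{potential}
\nu_k=\frac1{2\pi}\Delta\log|W_k|,\qquad \nu_k(\cee)=m_k,\qquad W_k(\lam)=O(|\lam|^{m_k})\quad(\lam\to\infty).
\end{equation}
Moreover, $\log|W_0(\lam)|=\int\log|\lam-x|\,d\nu_0(x)$.

\begin{definition}\label{defE}
We say that \E{0} holds if $\Gamma_0$ has area zero and the following statements are true.
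\begin{itemize}
\item[(i)] $P_{0,n}/W_0^n$ converges locally uniformly on $\cee\setminus\Gamma_0$ to an analytic function whose zero set $G_0$ is finite.
\item[(ii)] The lower and upper limits of the zero sets of $P_{0,n}$ both equal $\Gamma_0\cup G_0$. A point of $G_0$ of multiplicity $j$ attracts exactly $j$ zeros.
\item[(iii)] $\int\phi\,d\mu_{0,n}\to\int\phi\,d\nu_0$ for every bounded continuous $\phi$ on $\cee$.
\end{itemize}
We say that \emph{the prediction fails} if no subsequence of $\mu_{0,n}$ converges weakly to $\nu_0$.
\end{definition}

For $r=1$, \E{0} is due to Schmidt--Spitzer \cite{SS} and Hirschman \cite{H}, and the equilibrium problem to Duits--Kuijlaars \cite{DK}. For $r>1$, Widom \cite{W} obtained the limiting spectrum and distribution by \emph{assuming} that $\Gamma_0$ has area zero and that $G_0$ is finite. These are the hypotheses H2 and H3 of \cite{D}, and H3 may fail. The main theorem of \cite{D}, Theorem~3.1, gives \E{0} in two cases: when $\cee\setminus\Gamma_0$ is connected and $\Gamma_0$ has no interior, and when $T_n(A)$ is Hessenberg. The extension to other classes is posed there as an open problem. The corresponding statement for $\mu_k$, $k\neq0$, is obtained there only conditionally, under a hypothesis H3$k$.

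Several results have appeared since. Delvaux and L\'opez Garc\'ia \cite{DL} studied the generalized eigenvalues of two-diagonal Hessenberg matrices with positive periodic entries. Koekenbier and Schulz-Baldes \cite{KS1,KS2} reproved Widom's results with transfer matrices, for block tridiagonal symbols with invertible $A_{\pm1}$. In that setting most of their hypotheses are known to hold for almost all entries; see the account in \cite{KS3}. Their theorem for singular $A_{\pm1}$ \cite{KS3} again rests on hypotheses, whose generic validity they expect but leave open. In physics, Widom's description is known as non-Bloch band theory, and symmetries can invalidate it \cite{KOS}.

In Section~\ref{band} we state our results for periodic band matrices. They involve no genericity assumption and no assumption on $\Gamma_0$, and they include the generalized eigenvalues. In Section~\ref{sparse} we classify the zero patterns for which \E{0} holds generically. The proofs are in Section~\ref{proofs} and the counterexamples in Section~\ref{examples}. Section~\ref{conclusion} lists what remains open.

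The idea of moving the coefficients in Widom's formula by analytic continuation comes from the Hessenberg case of \cite{D}, where one only has to move single roots. Here we must move sets of roots. To do so we use expansions of Bloch solutions at infinity in the manner of van Moerbeke--Mumford \cite{vMM}, a theorem of Guest--Spiga \cite{GS} on permutation groups, and a theorem of Esterov \cite{Es} on sparse polynomial systems.

\section{Periodic band matrices}\label{band}

A \emph{band matrix of type $(p,q,r)$} is a complex matrix $H=(h_{i,j})_{i,j\in\zet}$ with
\[
h_{i+r,j+r}=h_{i,j},\qquad h_{i,j}=0\ \text{ unless }-q\leq i-j\leq p,\qquad h_{i,i-p}\,h_{i,i+q}\neq0 .
\]
Its symbol has the blocks $A_k=(h_{kr+i,j})_{i,j=0}^{r-1}$. This is the class of \cite[Section 4]{D}. By \cite[Proposition 4.1]{D}, the numbers $p,q$ are those of the introduction, $f_{-q}=(-1)^{q(r-1)}\prod_{i=0}^{r-1}h_{i,i+q}$, and
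\begin{equation}\label{triangle}
\text{the Newton polygon of $f$ is the triangle with vertices $(-q,0)$, $(p,0)$, $(0,r)$.}
\end{equation}
So $\Lambda$ is empty, $\nu_k=\mu_k$, and the equilibrium problem has no point sources.

For $-q<k<p$, the \emph{$k$th generalized eigenvalues} \cite{DK,D} are the zeros of
\[
P_{k,n}(\lam)=\det\big(h_{i+k,j}-\lam\delta_{i+k,j}\big)_{i,j=0}^{rn-1}.
\]
Define $\mu_{k,n}$ as in \eqref{P0}, and define \E{k} by replacing the index $0$ by $k$ in Definition~\ref{defE}. Put
\begin{equation}\label{defb}
b=\gcd\{j: f_j\not\equiv0\}.
\end{equation}
Then $b$ divides $p$ and $q$. If $b\nmid k$ then $\Gamma_k=\cee$, because the roots are invariant under multiplication by $b$th roots of unity. So only the multiples of $b$ can satisfy \E{k}, as in the scalar case.

\begin{theorem}[Eigenvalues and generalized eigenvalues]\label{thm:band}
Let $H$ be any band matrix of type $(p,q,r)$, and put $D=\gcd(pq,r)$. Assume that either
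\begin{itemize}
\item[(a)] $D=1$, or
\item[(b)] $\gcd(p,q)=1$, $\min(p,q)>D$ and $\max(p,q)>18D^2$.
\end{itemize}
Then \E{k} holds for every multiple $k$ of $b$ with $-q<k<p$. In particular \E{0} holds, and if $\gcd(p,q)=1$ then \E{k} holds for all $-q<k<p$.
\end{theorem}

Since $D\leq r$, condition (b) is satisfied by all coprime $p,q>18r^2$. Under this condition the statement about ordinary eigenvalues does not even need the band structure.

\begin{theorem}[Arbitrary symbols with a triangular Newton polygon]\label{thm:curve}
Let $A$ be any symbol for which \eqref{triangle} and condition (b) hold. Then the monodromy group of the roots $z_1(\lam),\dots,z_N(\lam)$ contains the alternating group, and \E{0} holds.
\end{theorem}

Through \cite{GS}, Theorems~\ref{thm:band}(b) and~\ref{thm:curve} depend on the classification of finite simple groups. Our other results do not.

If $\gcd(p,q,r)=1$ then $f$ is irreducible (Lemma~\ref{irred}), and $H$ cannot split into smaller band matrices. It is natural to guess that this condition is necessary and sufficient. Only the first half of the guess is correct.

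\begin{theorem}[Failure of the prediction]\label{thm:fail}
There is a band matrix of type $(p,q,r)$ for which the prediction fails in each of the following cases:
\begin{itemize}
\item[(a)] $\gcd(p,q,r)>1$;
\item[(b)] $r\geq2$, $q=s(r+1)$ and $p=r^2q$, where $s\geq1$, $\gcd(s,r)=1$ and $s\equiv1\pmod{r^2+1}$.
\end{itemize}
In case (b) we have $\gcd(q,r)=1$, the polynomial $f$ is irreducible, and $\Gamma_0$ has area zero.
\end{theorem}

The smallest type in (b) is $(12,3,2)$.

\begin{corollary}[Prime period]
Let $r$ be prime and $p_0,q_0\in\zet$. Then \E{0} holds for all band matrices of all types $(p,q,r)$ with $(p,q)\equiv(p_0,q_0)\pmod r$ if and only if $r\nmid p_0q_0$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:band}(a). If $r$ divides both $p_0$ and $q_0$, use Theorem~\ref{thm:fail}(a). If it divides only $p_0$, use Theorem~\ref{thm:fail}(b) with $s\equiv q_0\pmod r$. The remaining case follows by transposition, which interchanges $p$ and $q$ and preserves $P_{0,n}$ and $|W_0|$.
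\end{proof}

\section{Symbols with a prescribed zero pattern}\label{sparse}

A \emph{pattern} is a finite set $\mathcal P\subset\{1,\dots,r\}^2\times\zet$. Let $\cee^{\mathcal P}$ be the space of symbols with $(A_k)_{i,j}=0$ for $(i,j,k)\notin\mathcal P$. A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial on $\cee^{\mathcal P}$.

We view $(i,j,k)\in\mathcal P$ as a directed edge from $i$ to $j$ of weight $k$. The weight of a cycle is the sum of the weights of its edges. We assume that there are cycles of both positive and negative weight, which means that $p,q\geq1$ generically. A strongly connected component $c$ is \emph{active} if it contains a cycle of non-zero weight. We write $A^{(c)}$ for the principal submatrix of $A$ indexed by $c$, and $f^{(c)}$ for its characteristic polynomial.

\begin{theorem}[Classification of zero patterns]\label{thm:pattern}
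\mbox{}
\begin{itemize}
\item[(a)] If exactly one component is active, then \E{0} holds for generic $A\in\cee^{\mathcal P}$.
\item[(b)] If at least two components are active, then the prediction fails on a non-empty open subset of $\cee^{\mathcal P}$.
\item[(c)] In both cases, $\mu_{0,n}$ converges weakly to $\sum_c\nu^{(c)}$ for generic $A$. Here $\nu^{(c)}$ is the measure $\nu_0$ of $A^{(c)}$ if $c$ has cycles of both signs, and otherwise it is the counting measure of the zeros of $f^{(c)}_0$.
\end{itemize}
\end{theorem}

Thus, for generic entries, the block triangular examples of \cite[Section 6.3]{D} are the only obstruction. Part (a) may be compared with the generic irreducibility theorem of Faust and Liu \cite{FL} for periodic graph operators. By Theorem~\ref{thm:fail}(b), however, irreducibility alone does not give \E{0}.

The next corollary confirms, for the hypotheses H2 and H3, the expectation of \cite{KS3} mentioned in the introduction.

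\begin{corollary}[Singular off-diagonal blocks]\label{cor:rank}
Let $1\leq a,a'\leq r$. Among the symbols $A_{-1}z^{-1}+A_0+A_1z$ with $\operatorname{rank}A_{-1}=a$ and $\operatorname{rank}A_1=a'$, property \E{0} holds outside a proper algebraic subset.
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Some preliminaries}

\subsubsection*{Determinant formulas}

Suppose that the roots $z_j(\lam)$ are simple for $\lam$ outside a finite set $F\supset\Lambda$. For $S\subset\{1,\dots,N\}$ with $|S|=q+k$, put
\[
w_S=(-1)^{q+kr}f_{-q}\prod_{j\in S}z_j^{-1}.
\]
With $S_k=\{1,\dots,q+k\}$ we have $W_k=w_{S_k}$ and $|W_k|=\max_S|w_S|$. We work with expansions
\begin{equation}\label{expansion}
P_{k,n}(\lam)=\sum_{|S|=q+k}c_S(\lam)\,w_S(\lam)^n,\qquad \lam\notin F,\quad n\geq n_0 .
\end{equation}

For $k=0$ and any symbol, Widom's identity \cite[Section 6]{W}, \cite[Proposition 5.4]{D} is \eqref{expansion} with
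\begin{equation}\label{widom}
c_S=w_S^{\alpha}\det\left(\frac1{2\pi i}\oint z^{i_1-i_2}(A(z)-\lam I_r)^{-1}\frac{dz}z\right)_{i_1,i_2=1}^{\alpha},
\end{equation}
where the contour encloses $0$ and the roots indexed by $S$, but no other root. For large $\lam$ and $S=S_0$ one can take the unit circle \cite[Corollary 5.2]{D}. Since $W_0\sim(-\lam)^r$, this gives
\begin{equation}\label{atinfinity}
c_{S_0}(\lam)\to1,\qquad\lam\to\infty .
\end{equation}

For band matrices we need a formula valid for all $k$. Each root $z_j$ gives a non-zero \emph{Bloch solution} $u^{(j)}$ of $Hu=\lam u$, with $u^{(j)}_{i+r}=z_j^{-1}u^{(j)}_i$. For $\lam\notin F$ it is unique up to scaling, and $u^{(1)},\dots,u^{(N)}$ form a basis of all solutions. Put
\[
\tau_S(i)=\det\big(u^{(j)}_{i+l}\big)_{0\leq l<|S|,\ j\in S}.
\]

\begin{lemma}\label{casorati}
For a band matrix, \eqref{expansion} holds with
\[
c_S=\pm\frac{\tau_{\overline S}(k-p)\,\tau_S(0)}{\tau_{\{1,\dots,N\}}(k-p)},\qquad \sum_Sc_S=1,
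\]
where $\overline S$ is the complement of $S$.
\end{lemma}

\begin{proof}
Let $m=q+k$. Rows $k,\dots,k+rn-1$ of $H-\lam I$ have their non-zero entries in columns $k-p,\dots,rn+m-1$. Let $B$ be the resulting $rn\times(rn+N)$ matrix, and let $U=(u^{(j)}_i)$, with $i$ ranging over the same column indices. The columns of $U$ form a basis of $\ker B$.

By the duality of Pl\"ucker coordinates, for every set $J$ of $N$ indices the minor of $B$ omitting the columns $J$ equals $\kappa(-1)^{\sum_{i\in J}i}\det U_J$. Here $\kappa$ does not depend on $J$, and $U_J$ consists of the rows $J$ of $U$.

For $J_0=\{k-p,\dots,m-1\}$ the minor is triangular, with diagonal entries $h_{i,i+q}$. For $J_1=\{k-p,\dots,-1\}\cup\{rn,\dots,rn+m-1\}$ it is $P_{k,n}$. Hence
\[
P_{k,n}=\Big((-1)^{mr}\prod_{i=0}^{r-1}h_{i,i+q}\Big)^n\frac{\det U_{J_1}}{\det U_{J_0}}
=\big((-1)^{q+kr}f_{-q}\big)^n\frac{\det U_{J_1}}{\det U_{J_0}} .
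\]
Expand $\det U_{J_1}$ along its last $m$ rows and use $\tau_S(rn)=\tau_S(0)\prod_{j\in S}z_j^{-n}$. The same expansion of $\det U_{J_0}$ gives $\sum_Sc_S=1$.
\end{proof}

In both formulas $c_S$ is a rational function of the entries, of $\lam$ and of the roots. It is locally analytic as long as the roots are simple, finite and non-zero. An analytic continuation that carries the roots indexed by $S$ to those indexed by $S'$ carries $c_S$ to $c_{S'}$. In particular $\prod_Sc_S$ is a rational function of $\lam$.

\subsubsection*{Criteria for convergence and for failure}

The next lemma follows the scheme of \cite{W,DK,D}. We include a proof because $\Gamma_k$ may be unbounded.

\begin{lemma}\label{criterion}
Assume that \eqref{expansion} holds, that $\Gamma_k$ has area zero, and that $c_{S_k}$ has finitely many zeros in $\cee\setminus(\Gamma_k\cup F)$. Then \E{k} holds.
\end{lemma}

\begin{proof}
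Near a point outside $\Gamma_k$, some circle $|z|=\rho$ separates $z_{q+k}$ from $z_{q+k+1}$, and $\pm W_k$ is the exponential of the mean of $\log(z^{-k}f)$ over this circle. So $W_k$ is analytic and zero-free off $\Gamma_k$. By \eqref{expansion}, $P_{k,n}/W_k^n\to c_{S_k}$ locally uniformly off $\Gamma_k\cup F$. By the maximum principle the convergence extends across $F\setminus\Gamma_k$. This proves (i), and Hurwitz's theorem gives (ii) outside $\Gamma_k$.

The subharmonic functions $n^{-1}\log|P_{k,n}|$ are locally uniformly bounded above, by \eqref{expansion} and the maximum principle. They converge almost everywhere to $\log|W_k|$, and hence in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. Taking Laplacians gives $\mu_{k,n}\to\nu_k$ vaguely. The algebraic functions $c_S$ grow at most polynomially, so \eqref{potential} and \eqref{expansion} give $\deg P_{k,n}\leq m_kn+O(1)$. Since $\nu_k(\cee)=m_k$, no mass escapes, and (iii) follows.

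It remains to show that $\Gamma_k\subset\supp\nu_k$. Suppose that $\log|W_k|$ is harmonic in a disk $V$ centered at $\lam_0\in\Gamma_k$. Jensen's formula gives
\[
|W_k(\lam)|\leq\max_{|z|=\rho}|z^{-k}f(z,\lam)|\qquad\text{for all }\rho>0 .
\]
If $z_{q+k}(\lam_0)=z_{q+k+1}(\lam_0)\in\{0,\infty\}$, then letting $\rho$ tend to $0$ or $\infty$ shows that $W_k(\lam)\to0$ as $\lam\to\lam_0$, which is impossible. So these two roots are finite and non-zero. The function
\[
\log|W_{k-1}|+\log|W_{k+1}|-2\log|W_k|=\log|z_{q+k}/z_{q+k+1}|
\]
is then subharmonic and non-positive in $V$, and it vanishes at $\lam_0$. Hence it vanishes identically and $V\subset\Gamma_k$, a contradiction.
\end{proof}

\begin{lemma}\label{failure}
Suppose that $|P_{0,n}|\leq C\theta^n|W_0|^n$ on a disk $V$ for all large $n$, where $0<\theta<1$. Then the prediction fails.
\end{lemma}

\begin{proof}
The function $\phi(x)=\int_V\log|\lam-x|\,d^2\lam$ is continuous, and $\nu_0$ and all $\mu_{0,n}$ are supported in a fixed compact set. We have
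\[
\limsup_{n\to\infty}\int\phi\,d\mu_{0,n}=\limsup_{n\to\infty}\frac1n\int_V\log|P_{0,n}|\,d^2\lam<\int_V\log|W_0|\,d^2\lam=\int\phi\,d\nu_0 .\qedhere
\]
\end{proof}

\subsubsection*{The sets $\Gamma_k$ and irreducibility}

\begin{lemma}\label{area}
Suppose that $f$ involves only powers of $z^b$, that $b\mid k$, and that the roots are simple off $F$. If no quotient $z_i/z_j$ of local analytic branches with $z_i^b\neq z_j^b$ is constant, then $\Gamma_k$ has area zero.
\end{lemma}

\begin{proof}
The roots fall into orbits of size $b$ under the $b$th roots of unity, and $b\mid q+k$. So at a point of $\Gamma_k\setminus F$, two different orbits have the same modulus. Locally, $\Gamma_k\setminus F$ therefore lies in finitely many sets $\{|z_i/z_j|=1\}$ with $z_i/z_j$ analytic and non-constant.
\end{proof}

\begin{lemma}\label{irred}
Assume \eqref{triangle} and $\gcd(p,q,r)=1$, and let $b$ be as in \eqref{defb}. Then $f$ is irreducible in $\cee[z^{\pm1},\lam]$, its roots are simple for all but finitely many $\lam$, and $\Gamma_k$ has area zero whenever $b\mid k$.
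\end{lemma}

\begin{proof}
The Newton polygon of a factor of $f$ is a Minkowski summand of the triangle. It is therefore a translate of the triangle scaled by some $\theta\in[0,1]$. Its vertices are integral, so $\theta p,\theta q,\theta r\in\zet$ and $\theta\in\{0,1\}$. Since $\lam\nmid f$, this proves irreducibility, and simplicity of the roots follows.

If two branches have constant quotient $\omega$, then the irreducible polynomials $f(\omega z,\lam)$ and $f(z,\lam)$ are proportional. Comparing the coefficients of $\lam^r$ shows that they are equal, so $\omega^b=1$. Now apply Lemma~\ref{area}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:band}(a)}

By Lemmas~\ref{casorati}, \ref{criterion} and~\ref{irred}, it suffices to show that every $\tau_S(i)$ is non-zero for large $\lam$. Indeed, the rational function $\prod_Sc_S$ then has only finitely many zeros.

Put $\lam=\xi^q$ and look for a solution $u_i=\xi^iv_i$ with $v_{i+r}=\eta v_i$. The equation $Hu=\lam u$ becomes
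\[
h_{i,i+q}v_{i+q}-v_i+\sum_{j=-p}^{q-1}\xi^{j-q}h_{i,i+j}v_{i+j}=0,\qquad i=0,\dots,r-1 .
\]
This is a linear system for $v_0,\dots,v_{r-1}$ which depends analytically on $\eta\neq0$ and $1/\xi$. Since $\gcd(q,r)=1$, the map $i\mapsto i+q$ is a single cycle modulo $r$. So at $1/\xi=0$ the determinant of the system is
\[
\pm\Big(\eta^q\prod_{i=0}^{r-1}h_{i,i+q}-1\Big).
\]
Fix a zero $\eta_0$ of this expression. It is simple, and the corresponding solution $v^0$ has no zero entry. The implicit function theorem gives a Bloch solution and a root with
\begin{equation}\label{small}
u_i=\xi^i\big(v_i^0+O(1/\xi)\big),\qquad z^{-1}=\xi^r\big(\eta_0+O(1/\xi)\big).
\end{equation}
For a given large $\lam$, the $q$ values of $\xi$ have distinct $r$th powers. So \eqref{small} gives $q$ distinct small roots. In the same way, $\lam=\tilde\xi^p$ and $\gcd(p,r)=1$ give $p$ distinct large roots, with Bloch solutions
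\[
u_i=\tilde\xi^{-i}\big(\tilde v_i^0+O(1/\tilde\xi)\big),\qquad\tilde v_i^0\neq0 .
\]
These are all the roots.

Suppose that $S$ contains $a$ small roots, and expand $\tau_S(i)$ along the corresponding $a$ columns. The term in which these columns are paired with the row set $R\subset\{i,\dots,i+|S|-1\}$ is $O(|\lam|^{e(R)})$, where
\[
e(R)=\frac1q\sum_{l\in R}l-\frac1p\sum_{l\notin R}l
\]
and the second sum runs over the remaining rows. This exponent has a unique maximum, attained when $R$ consists of the last $a$ rows. For that $R$ both minors have consecutive rows. After the powers of $\lam$ are taken out, they tend to non-zero multiples of Vandermonde determinants in distinct $q$th, respectively $p$th, roots of unity. So this term has exact order $|\lam|^{e(R)}$ and dominates the others. Hence $\tau_S(i)\neq0$ for large $\lam$. \qed

\subsection{Proofs of Theorems~\ref{thm:curve} and~\ref{thm:band}(b)}

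Recall that a transitive permutation group is \emph{primitive} if it preserves no non-trivial partition into blocks. We use the following result.

\begin{theorem}[Guest--Spiga {\cite[Theorem 1.1]{GS}}]\label{GSthm}
Let $\mathcal G$ be a finite primitive permutation group on $\Omega$. Suppose that some $\gamma\in\mathcal G$ has no cycle whose length equals the order of $\gamma$. Then there are $m\geq5$ and $j,t\geq1$ such that $\Omega$ is the set of $t$-tuples of $j$-subsets of $\{1,\dots,m\}$, and
\[
\mathrm{Alt}(m)^t\leq\mathcal G\leq\mathrm{Sym}(m)\wr\mathrm{Sym}(t)
\]
in the product action.
\end{theorem}

Assume \eqref{triangle} and condition (b). Let $\mathcal G$ be the monodromy group, acting on the set $\Omega$ of the $N$ roots. It is transitive by Lemma~\ref{irred}. Put
\[
d=\gcd(q,r),\qquad d'=\gcd(p,r),\qquad e=q/d,\qquad e'=p/d' .
\]
Then $dd'=D$ and $\gcd(d,d')=\gcd(e,e')=1$.

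Let $\gamma\in\mathcal G$ be the monodromy around $\lam=\infty$. By \eqref{triangle} there are $q$ roots of exact order $\lam^{-r/q}$ and $p$ roots of exact order $\lam^{r/p}$. They form $\gamma$-invariant sets $\Omega_-$ and $\Omega_+$. A root in a cycle of length $L$ is a Puiseux series in $\lam^{1/L}$. Hence the cycle lengths of $\gamma$ are multiples of $e$ on $\Omega_-$ and multiples of $e'$ on $\Omega_+$.

\medskip
\emph{Step 1: $\mathcal G$ is primitive.} Suppose that there are blocks of size $\delta$, with $1<\delta<N$. Since $\gcd(p,q)=1$, some block meets both $\Omega_-$ and $\Omega_+$. Let its orbit under $\gamma$ consist of $\varepsilon$ blocks. Their union has $ae$ points in $\Omega_-$ and $a'e'$ points in $\Omega_+$, where $1\leq a\leq d$ and $1\leq a'\leq d'$. Thus
\[
\delta\varepsilon=ae+a'e',\qquad \varepsilon\mid ae,\qquad\varepsilon\mid a'e' ,
\]
and in particular $\varepsilon\mid aa'$.

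Since $\delta$ also divides $N=de+d'e'$, it divides $(ad'-a'd)e$ and $(ad'-a'd)e'$, and hence $ad'-a'd$. If $ad'=a'd$, then $a=d$ and $a'=d'$. In that case $\varepsilon\mid\gcd(p,q)=1$ and $\delta=N$, which is excluded. So $\delta\leq|ad'-a'd|<D$, and
\[
\frac ND=\frac e{d'}+\frac{e'}d\leq\frac{ae+a'e'}{aa'}=\frac{\delta\varepsilon}{aa'}<D .
\]
This contradicts $N>18D^2$.

\medskip
\emph{Step 2: $\mathcal G$ contains the alternating group.} The order of $\gamma$ is divisible by $ee'=pq/D$. This number exceeds both $p$ and $q$, because $\min(p,q)>D$. So Theorem~\ref{GSthm} applies, and we may take $j\leq m/2$. We must show that $j=t=1$.

Suppose not. Join two $t$-tuples if they differ in one coordinate only, and there by the exchange of a single element. This graph is connected and $\mathcal G$-invariant, and it has valency $\kappa=tj(m-j)$. We claim that
\begin{equation}\label{valency}
\kappa^2\leq9N,\qquad\text{where } N=\binom mj^t .
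\end{equation}
For $t\geq2$ this follows from $j(m-j)<\binom mj$ and $t^2\leq4\cdot5^{t-2}$. For $t=1$ and $j\geq2$ it follows from
\[
N=\prod_{i=1}^j\Big(1+\frac{m-j}i\Big)\geq2^{j-3}(m-j)^2,\qquad j^2\leq9\cdot2^{j-3}.
\]

By connectedness, some edge joins a point $x\in\Omega_-$ to a point $y\in\Omega_+$. Let their cycles under $\gamma$ have lengths $ae$ and $a'e'$, with $a\leq d$ and $a'\leq d'$. The element $\gamma^{ae}$ fixes $x$, so $x$ is adjacent to the whole orbit of $y$ under this element. That orbit has length
\[
\frac{a'e'}{\gcd(ae,a'e')}\geq\frac{e'}{a}\geq\frac pD .
\]
Thus $\kappa\geq p/D$, and by symmetry $\kappa\geq q/D$. Now \eqref{valency} gives
\[
\max(p,q)^2\leq9D^2N\leq18D^2\max(p,q),
\]
contrary to condition (b).

\medskip
\emph{Step 3: conclusion.} The alternating group is transitive on the subsets of any given size. So for fixed $k$ all the $c_S$ are analytic continuations of one another. They do not all vanish identically, by \eqref{atinfinity} for a general symbol and $k=0$, and by $\sum_Sc_S=1$ for a band matrix and any $k$. Hence $\prod_Sc_S$ is a non-zero rational function. Since $b=1$, Lemmas~\ref{irred} and~\ref{criterion} complete both proofs. \qed

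\subsection{Proofs of Theorem~\ref{thm:pattern} and Corollary~\ref{cor:rank}}

Let $B_1,\dots,B_r$ be finite subsets of a lattice $\mathcal L$ of rank $r$. For $I\subset\{1,\dots,r\}$, let $\mathcal L_I$ be the lattice generated by the differences of elements of a common $B_i$, $i\in I$.

\begin{theorem}[Esterov \cite{Es}]\label{Esthm}
Assume that $\mathcal L_{\{1,\dots,r\}}=\mathcal L$ and that $\operatorname{rank}\mathcal L_I>|I|$ whenever $0<|I|<r$. Consider the general system of $r$ Laurent polynomial equations with supports $B_1,\dots,B_r$. Its monodromy group is the full symmetric group on its solutions in the torus $(\cee^*)^r$.
\end{theorem}

For the next lemma we view a pattern $\mathcal Q$ as a bipartite graph on $r$ rows and $r$ columns. The edge $(i,j,k)$ joins row $i$ to column $j$. It has weight $k$ in this direction and weight $-k$ in the other.

\begin{lemma}\label{galois}
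Assume the following.
\begin{itemize}
\item[\rm(G1)] The graph is connected, and any $s$ rows with $1\leq s<r$ are adjacent to at least $s+1$ columns.
\item[\rm(G2)] The weights of the closed walks generate $\zet$.
\end{itemize}
Then for generic $M(y)\in\cee^{\mathcal Q}$ the non-zero roots of $\det M(y)$ are simple, and their monodromy group over $\cee^{\mathcal Q}$ is the full symmetric group.
\end{lemma}

\begin{proof}
By (G1), a non-empty proper set $J$ of columns is adjacent to at least $|J|+1$ rows. The pairs $(y,[u])$ with $y\neq0$ and $u$ of support $J$ form a variety of dimension $|J|$. For each such pair, $M(y)u=0$ imposes at least $|J|+1$ independent linear conditions on $M$. So for generic $M$ every non-zero kernel vector has full support, and the kernels are at most one-dimensional.

The non-zero roots of $\det M$ thus correspond bijectively to the solutions of
\begin{equation}\label{system}
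M(y)u=0,\qquad (y,[u])\in\cee^*\times\big((\cee^*)^r/\cee^*\big)\cong(\cee^*)^r .
\end{equation}
For generic $M$ these solutions are non-degenerate. This means that $M'(y)u$ is not in the range of $M(y)$, that is, the roots are simple.

The character lattice of the torus in \eqref{system} is $\mathcal L=\zet\times\{v\in\zet^r:\sum v_j=0\}$. Connectedness and (G2) give $\mathcal L_{\{1,\dots,r\}}=\mathcal L$. For a set $I$ of rows, consider the subgraph formed by the edges at these rows. The rank of $\mathcal L_I$ is the number of its columns minus the number of its connected components, plus one if it has a closed walk of non-zero weight.

By (G1), Theorem~\ref{Esthm} therefore applies unless there is a set $I$, $0<|I|<r$, whose subgraph is connected, has a column set $J$ with $|J|=|I|+1$, and has only closed walks of weight zero. We treat this case by induction on $r$. It does not occur for $r=1$.

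Multiply rows and columns by powers of $y$ so that the rows in $I$ become constant. By (G1) and Hall's marriage theorem, all maximal minors of the $I\times J$ submatrix are generically non-zero. Fix generic values of its entries. Its kernel is spanned by a vector $v$ without zero entries. Let $\widetilde M$ arise from $M$ by deleting the rows $I$ and replacing the columns $J$ by their linear combination with coefficients $v$. Then $\det M$ is a non-zero constant times $\det\widetilde M$. As the remaining entries vary, $\widetilde M$ runs linearly through all matrices whose pattern is obtained by contracting the subgraph to a single column.

The contracted pattern is connected, and it satisfies (G2) because the contracted edges have weight zero. Suppose that $s$ of its rows, $1\leq s<r-|I|$, were adjacent to at most $s$ columns. If the new column is not among them, these rows violate (G1) in $\mathcal Q$. If it is, these rows together with $I$ violate (G1) in $\mathcal Q$. So (G1) is preserved. By induction, varying the remaining entries already gives the full symmetric group.
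\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(a)]
Ordering the components suitably makes $A$ block triangular. Hence
\begin{equation}\label{product}
f=\prod_cf^{(c)},\qquad P_{0,n}=\prod_c\det\big(T_n(A^{(c)})-\lam I\big).
\end{equation}
For inactive $c$ the factor $f^{(c)}$ does not depend on $z$. Let $c$ be the active component, and let its cycle weights generate $b\zet$. Let $\sigma_i$ be the weight of a path from a fixed vertex of $c$ to the vertex $i\in c$. Then $b\mid k+\sigma_i-\sigma_j$ for every edge $(i,j,k)$ of $c$, so that
\[
\diag(z^{\sigma_i})\,\big(A^{(c)}(z)-\lam I\big)\diag(z^{-\sigma_i})=M(z^b).
\]
Let $\mathcal Q$ be the pattern of $M$, including all $(i,i,0)$. It satisfies (G1) by strong connectedness, and (G2) by the choice of $b$.

Any loop in $\cee^{\mathcal Q}$ can be perturbed so that the entries $(i,i,0)$ do not vanish on it. Dividing each row by minus that entry does not change the roots, and gives a loop of matrices of the above form with $\lam=1$. So Lemma~\ref{galois} has the following consequence. The set
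\[
\mathcal U=\{(A,\lam): f(\cdot,\lam)\text{ has $N$ simple, finite, non-zero roots}\}
\]
is Zariski open and non-empty, where $N$ has its generic value. The monodromy over $\mathcal U$ induces the full symmetric group on the $N/b$ orbits of roots under the $b$th roots of unity.

Call $S$ \emph{saturated} if it is a union of orbits. Off $\Gamma_0$ the set $S_0$ is saturated. The coefficients \eqref{widom} with $S$ saturated are continuations of one another over $\mathcal U$, and by \eqref{atinfinity} they do not vanish identically. So their product is a non-zero rational function of $(A,\lam)$.

Similarly, the monodromy is transitive on ordered pairs of distinct orbits, and $z_1/z_N\to0$ as $\lam\to\infty$. So the product of the derivatives $\partial_\lam(z_i/z_j)$, over all pairs of roots in different orbits, is a non-zero rational function of $(A,\lam)$.

For generic $A$, both products restrict to non-zero rational functions of $\lam$. By the second one and Lemma~\ref{area}, $\Gamma_0$ has area zero. By the first one, $c_{S_0}$ has finitely many zeros off $\Gamma_0\cup F$. Lemma~\ref{criterion} gives \E{0}.
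\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(b) and (c)]
Let $p_c,q_c\geq0$ be the generic degrees of $f^{(c)}$ in $z$ and $z^{-1}$. They are positive exactly when $c$ has a cycle of positive, respectively negative, weight. In case (b) we can choose components $c\neq c'$ with $p_c\geq1$ and $q_{c'}\geq1$.

Fix a generic $A$ and a point $\lam_0\notin\Lambda$. Let $A_\rho$ arise from $A$ by replacing $A^{(c)}(z)$ with $A^{(c)}(\rho z)$. By \eqref{product} and a diagonal similarity, this does not change $P_{0,n}$. Hence
\[
|P_{0,n}(\lam)|\leq(|\lam|+K)^{rn},\qquad K=\sum_k\|A_k\|,
\]
for all $\rho$. On the other hand, $f_{-q}$ is multiplied by $\rho^{-q_c}$, and $p_c+q_c$ of the roots are divided by $\rho$. So for large $\rho$, the value $|W_0(\lam_0)|$ for $A_\rho$ is a positive constant times $\rho^{\min(q,\,p_c+q_c)-q_c}$. The exponent is positive.

Choose $\rho$ with $|W_0(\lam_0)|>2(|\lam_0|+K)^r$. This inequality persists for nearby $\lam_0$ and $A$. Since $A\mapsto A_\rho$ is a linear automorphism of $\cee^{\mathcal P}$, Lemma~\ref{failure} proves (b).

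For (c), use \eqref{product}. Part (a) applies to each component with cycles of both signs. For any other component $\min(p_c,q_c)=0$. Widom's identity then has a single term, and the corresponding factor in \eqref{product} is a fixed rational function times $(f_0^{(c)})^n$ for large $n$; see \cite[Section 1]{D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $\mathcal P$ allow all entries of $A_0$, the first $a$ columns of $A_{-1}$ and the last $a'$ columns of $A_1$. This pattern is strongly connected and has cycles of both signs, so \E{0} is generic in $\cee^{\mathcal P}$.

If the kernels of $A_{-1}$ and $A_1$ are in general position, a constant change of basis puts the symbol into $\cee^{\mathcal P}$. Such a change of basis preserves $f$ and $P_{0,n}$. So the conjugates of the generic symbols in $\cee^{\mathcal P}$ form a dense constructible subset of the irreducible variety of symbols with the given ranks. This subset contains a non-empty Zariski open set.
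\end{proof}

\section{Examples}\label{examples}

The two examples below prove Theorem~\ref{thm:fail}.

\subsection{Example 1: a common divisor}

Let $g=\gcd(p,q,r)>1$. Define
\[
(h_{i,i-p},\,h_{i,i+q})=\begin{cases}(4^p,\,4^{-q}),& g\mid i,\\ (1,\,1),& g\nmid i,\end{cases}
\]
and let all other entries be zero. Then $T_n(A)$ is diagonally similar to a matrix with at most two non-zero entries in each row, both equal to $1$. Hence $|P_{0,n}(\lam)|\leq3^{rn}$ for $|\lam|\leq1$.

The matrix $H$ splits according to the residue of the index modulo $g$, and each residue class contributes $N/g$ roots. At $\lam=0$ the solutions satisfy $u_{i+N}=-4^Nu_i$ on the class $0$, and $u_{i+N}=-u_i$ on the other classes. So $N/g$ roots have modulus $4^{-r}$, and the others have modulus $1$. Since $|f_{-q}|=4^{-qr/g}$, we get
\[
|W_0(0)|=4^{\,r(\min(q,N/g)-q/g)}\geq4^r .
\]
By Lemma~\ref{failure} the prediction fails.

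\subsection{Example 2: an irreducible curve}

Let $r,s,p,q$ be as in Theorem~\ref{thm:fail}(b). We build $H$ as the matrix of multiplication by a rational function, in a basis obtained by a Darboux transformation. This is an instance of the classical construction of difference operators from algebraic curves \cite{vMM}, here a rational curve with a node. The gluing constant at the node is chosen so that Widom's coefficient $c_{S_0}$ vanishes near $\lam=0$.

\subsubsection*{The functions}

Let $a_i=0$ if $r\mid i$, and $a_i=1$ otherwise. Define rational functions $\phi_i(t)$, $i\in\zet$, by $\phi_0=1$ and $\phi_{i+1}=(t-a_i)\phi_i$. Then
\[
\phi_{i+r}=\zeta\phi_i,\qquad\zeta(t)=t(t-1)^{r-1},
\]
and $\spn(\phi_i,\dots,\phi_j)$ consists of $\phi_i$ times the polynomials of degree at most $j-i$. Put
\[
Y(t)=\frac{(t-1)^{r+1}}{t^r},\qquad Q_y(t)=(t-1)^{r+1}-yt^r=t^r\,(Y(t)-y).
\]
As $\varepsilon\to0$ the zeros of $Q_\varepsilon$ tend to $1$, where $\zeta$ vanishes, whereas $\zeta\neq0$ at the zeros of $Q_1$. Fix $\varepsilon\neq0$ so small that
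\begin{equation}\label{gap}
\max_{Q_\varepsilon(t)=0}|\zeta(t)|<\min_{Q_1(t)=0}|\zeta(t)| .
\end{equation}
Define
\begin{equation}\label{defL}
L(t)=\frac{Q_1(t)^s\,Q_\varepsilon(t)^{sr^2}}{\zeta(t)^{rq}}=\frac{(Y-1)^s\,(Y-\varepsilon)^{sr^2}}{Y^{sr(r-1)}} .
\end{equation}
The first numerator has degree $N$ and does not vanish at $0$ or $1$, and $\zeta^{-rq}\phi_i=\phi_{i-p}$. Hence $L\phi_i$ is a linear combination of $\phi_{i-p},\dots,\phi_{i+q}$ in which both outer coefficients are non-zero.

\subsubsection*{The matrix}

Let $\eta$ be a primitive root of unity of order $r^2+1$, and let $\xi=\eta^{1-r}$. Then $\xi\notin\{1,\eta\}$ and $\xi^r=\eta^{r+1}$. The points $t_2=(\eta-1)/(\eta-\xi)$ and $t_1=\xi t_2$ differ from $0$ and $1$, and they satisfy $t_1-1=\eta(t_2-1)$. Therefore $\zeta$, $Y$ and $L$ each take equal values at $t_1$ and $t_2$. Consider the functional
\[
\ell(\phi)=\phi(t_1)-\eta^{r+1}\phi(t_2).
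\]
The quotient $\phi_i(t_1)/\phi_i(t_2)$ is $r$-periodic in $i$, and it equals $\eta^{i-r}$ for $1\leq i\leq r$. It never equals $\eta^{r+1}$, because $0<2r+1-i<r^2+1$ for these $i$. So $\ell(\phi_i)\neq0$ for all $i$, and we may define
\[
\psi_i=\phi_{i+1}-\frac{\ell(\phi_{i+1})}{\ell(\phi_i)}\,\phi_i .
\]
These functions are linearly independent and satisfy $\psi_{i+r}=\zeta\psi_i$. Moreover,
\begin{equation}\label{kernel}
\spn(\psi_i,\dots,\psi_j)=\ker\ell\,\cap\,\spn(\phi_i,\dots,\phi_{j+1}).
\end{equation}
Multiplication by $L$ preserves $\ker\ell$. Hence
\[
L\psi_i=\sum_{j=i-p}^{i+q}h_{i,j}\psi_j
\]
for unique constants $h_{i,j}$. These are $r$-periodic. Comparing the coefficients of $\phi_{i-p}$ and $\phi_{i+q+1}$ shows that $h_{i,i-p}h_{i,i+q}\neq0$. So $H=(h_{i,j})$ is a band matrix of type $(p,q,r)$. Since $\gcd(q,r)=1$, Lemma~\ref{irred} shows that $f$ is irreducible and that $\Gamma_0$ has area zero.

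\subsubsection*{Vanishing of the dominant coefficient}

For all but finitely many $t$, the sequence $u_i=\psi_i(t)$ is a non-zero Bloch solution with $\lam=L(t)$ and $z=1/\zeta(t)$. By irreducibility, this parametrizes the curve $f=0$ up to finitely many points. The function $L$ has degree $N$. So for all but finitely many $\lam$, the $N$ roots correspond bijectively to the $N$ solutions of $L(t)=\lam$.

Let $\lam$ be small. By \eqref{defL}, the equation $L=\lam$ has $s$ solutions $Y=y_1,\dots,y_s$ near $1$, and its other solutions $Y$ are near $\varepsilon$. By \eqref{gap} we have $\lam\notin\Gamma_0$, and the $q=s(r+1)$ smallest roots $z$ correspond to the zeros of
\[
\Pi(t)=Q_{y_1}(t)\cdots Q_{y_s}(t).
\]
For every $y$ we have $Q_y(t_1)=\xi^rQ_y(t_2)=\eta^{r+1}Q_y(t_2)$. Since $s\equiv1\pmod{r^2+1}$, it follows that $\ell(\Pi)=0$.

The polynomial $\Pi$ has degree $q$. By \eqref{kernel} it is a non-trivial linear combination of $\psi_0,\dots,\psi_{q-1}$, and it vanishes at all $q$ points $t$ belonging to $S_0$. Thus $\tau_{S_0}(0)=0$, and $c_{S_0}=0$ by Lemma~\ref{casorati}. On a small closed disk near $0$ that avoids $F$, all the remaining terms in \eqref{expansion} are exponentially smaller than $|W_0|^n$. By Lemma~\ref{failure} the prediction fails.

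\section{Concluding remarks}\label{conclusion}

\indent\textbf{1. The remaining types.} We have not determined all triples $(p,q,r)$ for which \E{0} holds for every band matrix. The undecided triples have $\gcd(p,q,r)=1$ and $\gcd(pq,r)>1$, and they violate condition (b) of Theorem~\ref{thm:band}. This range contains both positive cases, such as the Hessenberg types of \cite{D}, and the negative cases of Theorem~\ref{thm:fail}(b). We do not know whether, for fixed $r$, the pairs $(p,q)$ with $\gcd(p,q,r)=1$ that admit a counterexample have density zero.

\smallskip
\textbf{2. Individual symbols.} Step 3 in the proof of Theorem~\ref{thm:curve}, together with the second half of the proof of Lemma~\ref{irred}, gives \E{0} for any symbol with irreducible $f$ whose monodromy group is transitive on sets of $q$ roots. This can be used to test a given symbol, whereas Theorem~\ref{thm:pattern}(a) does not describe its exceptional set explicitly.

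\end{document}
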